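\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\z}{\zeta}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{The sharp stability threshold of the 2D Hartmann layer\\ in the Prandtl-Hartmann regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We find the optimal size of the analytic perturbations under which the Hartmann layer is stable for the 2D MHD boundary layer equations in the mixed Prandtl and Hartmann regime. For perturbations of tangential analytic radius $\tau_0$, measured with the weight $e^{\alpha y}$, the threshold is $\tau_0^{3/2}(1+\tau_0^{-1})^{\min\{\alpha,4/5\}}$, for all $\tau_0>0$ and all $\alpha>0$. Below a small multiple of this size the solution is global and converges exponentially to the Hartmann layer. Within a large multiple of it there are data whose solutions break down in finite time. The sufficient size known before was of order $\tau_0^{3/2}$. The stability proof uses a normal variable which relaxes to the Crocco variable but does not require monotonicity.

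\section{Introduction}
This paper is about the boundary layer system
\begin{align}\label{1.1}
\left\{
\begin{array}{l}
\p_tu_1+u_1\p_xu_1+u_2\p_yu_1=\p_yb_1+\p^2_yu_1,\\
\p_yu_1+\p^2_yb_1=0,\\
\p_xu_1+\p_yu_2=0,\qquad x\in\mathbb R,\ y>0,
\end{array}\right.
\end{align}
which G\'erard-Varet and Prestipino \cite{GP} obtained from the incompressible MHD equations. The unknowns are the velocity $(u_1,u_2)$ and the tangential magnetic field $b_1$, subject to
\begin{align}\label{1.2}
u_1|_{t=0}=u_{10},\qquad (u_1,u_2)|_{y=0}=0,\qquad \lim_{y\to\infty}(u_1,b_1)=(\bar u,\bar b).
\end{align}
The second equation gives $\p_yb_1=\bar u-u_1$. So $b_1$ is determined by $u_1$, and the velocity solves the damped Prandtl system
\begin{align}\label{1.3}
\p_tu_1+u_1\p_xu_1+u_2\p_yu_1+u_1-\bar u=\p_y^2u_1,\qquad \p_xu_1+\p_yu_2=0 .
\end{align}
The Hartmann layer $(\bar u(1-e^{-y}),0)$ is a stationary solution. We normalize $\bar u=1$. Following Xie and Yang \cite{XY}, we measure the distance to this layer by
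\begin{align*}
g=\p_yu_1+u_1-1,\qquad
\|g\|^2_{X^r_{\tau,\alpha}}=\sum_{m\ge0}\Big(\frac{(m+1)^r\tau^m}{m!}\Big)^2\|e^{\alpha y}\p_x^mg\|^2_{L^2(\mathbb R^2_+)},
\end{align*}
and write $g_0=g|_{t=0}$. A solution is called \emph{analytic} on $[0,T]$ if $u_1$ is continuous and, for some $\rho,\alpha_0>0$, extends holomorphically in $x$ to $|\im x|<\rho$ with $e^{\alpha_0y}(u_1-1)$ bounded. Every solution with $g\in L^\infty(0,T;X^r_{\tau,\alpha})$ and $\tau,\alpha>0$ is analytic.

Xie and Yang proved the following \cite[Theorem 1.1 and Proposition 3.1]{XY}. For $r>1$ and $0<\alpha<\sqrt2/2$ there is $c>0$ such that compatible data with
\begin{align}\label{XY}
\|g_0\|_{X^r_{\tau_0,\alpha}}\le c\min\{1,\tau_0^{3/2}\}
\end{align}
generate a global solution, and $\|g(t)\|_{X^r_{\tau_0/2,\alpha}}\le e^{-(1-2\alpha^2)t}\|g_0\|_{X^r_{\tau_0,\alpha}}$. We show that the optimal right-hand side in \eqref{XY} is, up to a constant factor,
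\begin{align*}
\delta_*(\tau_0,\alpha)=\tau_0^{3/2}\big(1+\tau_0^{-1}\big)^{\min\{\alpha,\,4/5\}} .
\end{align*}

\begin{thm}\label{T1}
There is an absolute constant $c>0$ with the following property. Let $r>1$, $\alpha>0$, $\tau_0>0$, and assume that $u_{10}|_{y=0}=0$ and
\begin{align}\label{small}
\|g_0\|_{X^r_{\tau_0,\alpha}}\le c\,\delta_*(\tau_0,\alpha).
\end{align}
Then \eqref{1.1}--\eqref{1.2} has a unique global analytic solution. There are $\tau_*,C_*>0$, depending only on $r,\alpha,\tau_0$, such that
\begin{align}\label{decay}
\|g(t)\|_{X^r_{\tau_*,\alpha'}}\le C_*e^{-(1-\alpha'^2)t}\|g_0\|_{X^r_{\tau_0,\alpha'}}\qquad\text{for all } t\ge0,\ 0\le\alpha'\le\alpha .
\end{align}
\end{thm}

\begin{thm}\label{T2}
Let $r>1$ and $\alpha>0$. There is $C=C(r,\alpha)$ such that for every $\tau_0>0$ one can find a smooth datum with
$\|g_0\|_{X^r_{\tau_0,\alpha}}\le C\delta_*(\tau_0,\alpha)$
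for which \eqref{1.1}--\eqref{1.2} has no analytic solution on $[0,1]$. The perturbation $u_{10}-(1-e^{-y})$ is a Gaussian in $x$ times a function in $C_c^\infty(0,\infty)$.
\end{thm}

\begin{re}
As $\tau_0\to0$ the threshold is $\tau_0^{3/2-\alpha}$ for $\alpha\le4/5$ and $\tau_0^{7/10}$ for $\alpha\ge4/5$. Condition \eqref{XY} forces $\p_xu_{10}$ to be small, whereas under \eqref{small} it can be of order $\tau_0^{-\min\{\alpha,4/5\}}$. The data need not be monotone in $y$. By scaling, the threshold for a general $\bar u\neq0$ is $\tau_0^{3/2}(1+|\bar u|/\tau_0)^{\min\{\alpha,4/5\}}$. Hence, at a fixed radius, a strong Hartmann layer is stable under large perturbations.
\end{re}

\begin{re}
The rate $1-\alpha^2$ in \eqref{decay} improves on $1-2\alpha^2$. It is the exact rate of the far-field operator $\p_t-\p_y^2+1$ in $L^2(e^{2\alpha y}dy)$. In the larger range \eqref{small} we do not claim that $\tau_*$ is comparable with $\tau_0$.
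\end{re}

We recall some related work. For monotone data, the classical Prandtl equations were solved locally by Oleinik through the Crocco transformation \cite{OS}, and later by energy methods \cite{AWXY,MW}. The unknown $g$ comes from the cancellation found in the last two papers. Global monotone solutions are studied in \cite{XZ,XZZ,JLY}. Without monotonicity the linearized problem is ill-posed in Sobolev spaces \cite{GD}. One then works with analytic data \cite{SC,PZ} or Gevrey data \cite{DG,LMY}. Blow-up was proved in \cite{EE,KVW,CGIM} by restricting an odd solution to its axis of symmetry, which is not possible when $\bar u\ne0$. Singularities of the inviscid equations are described in \cite{CGM}.

For \eqref{1.1}, Chen, Ren, Wang and Zhang \cite{CRWZ} proved the stability of the Hartmann layer under small Sobolev perturbations in the monotone setting. Li, Xu and Yang \cite{LXY} proved global existence for small Gevrey 2 data when $\bar u=0$. These works lower the regularity required in \cite{XY}. To our knowledge, the optimal size of the perturbation has not been determined before. The question is analogous to the transition threshold problem for the Couette flow \cite{BGM}.

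The gain over \eqref{XY} comes from the shear. Rescale so that the analytic radius is one. The Hartmann shear at height $y$ is then $S=e^{-y}/\tau_0$. Where $S\gg1$, a perturbation of size $A$ in $H^1_y$ can reverse the shear only in a layer of thickness $(A/S)^2$. Diffusion removes this layer in time $(A/S)^4$, while nonlinear steepening takes time $1/A$. The two times agree for $A=S^{4/5}$. Minimizing $e^{\alpha y}(1+S)^{4/5}$ over $y$ leads to $\delta_*$.

To prove Theorem \ref{T1} we must pass from a non-monotone to a monotone regime at a time which depends on the height. We do so with a normal variable that is carried and diffused by the flow, and is also driven towards the Crocco variable. It is a nonlinear relative of the auxiliary functions of \cite{DG,LMY}, and we use the Gevrey 2 structure discovered there. For Theorem \ref{T2} we show that the extrema of $u_1$ in $y$ follow Burgers' equation up to a viscous error, so that they would have to overturn.

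Section 2 introduces the new variable and two linear lemmas. Section 3 contains estimates that are uniform in $\tau_0$ and in time. The two theorems are proved in Sections 4 and 5. In Sections 2--4, the constants $C,c$ are absolute, $C_K$ may depend on a large parameter $K$, and $C_*,c_*$ may depend on $r,\alpha,\tau_0$. The absolute parameters $K_0,\Lambda,K,1/\ep$ are chosen large, in this order.

\section{Preliminaries}
Put $S_0=1/\tau_0$, $S(y)=S_0e^{-y}$ and
\[
V(t,x,y)=S_0\big(u_1(t,t+\tau_0x,y)-1\big),\qquad v(t,x,y)=u_2(t,t+\tau_0x,y).
\]
Then $V\to0$ as $y\to\infty$, and \eqref{1.3} becomes
\begin{align}\label{V}
V_t+VV_x+vV_y+V=V_{yy},\qquad V_x+v_y=0,\qquad (V,v)|_{y=0}=(-S_0,0).
\end{align}
The Hartmann layer is $V=-S$. Let $w=V+S$ and $G=V_y+V$, with initial values $w_0,G_0$. Then $\|g\|_{X^r_{\tau\tau_0,\alpha}}=\tau_0^{3/2}\|G\|_{X^r_{\tau,\alpha}}$ and, as in \cite{XY},
\begin{align}\label{G}
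G_t+VG_x+vG_y+G=G_{yy},\qquad (G_y-G)|_{y=0}=0,\qquad w=\int_0^ye^{z-y}G\,dz .
\end{align}
For each $x$ in a complex strip, an analytic solution satisfies the one-dimensional equation
\begin{align}\label{w}
w_t+vw_y-w_{yy}=-w-Vw_x-vS .
\end{align}
Here $v$ is bounded and the right-hand side is $O(e^{-\alpha_0y})$; we may assume $\alpha_0\le1$. By parabolic regularity and Cauchy's estimates, $V$ is smooth up to the wall for $t>0$, and $V_y=O(t^{-1/2}e^{-\alpha_0y})$ in a smaller strip. For the smooth data of Theorem \ref{T2}, $V_y$ is bounded and continuous up to $t=0$. By the maximum principle, $e^t\sup_{\mathbb R^2_+}|G|$ is nonincreasing.

\medskip
\noindent{\bf The new normal variable.} We call it $\z$, and from now on $S$ means $S(\z)$ unless $y$ is indicated. With a constant $K_0\ge2$, set
\[
\ell=(1+S)^{1/5},\qquad s=\ell^4t,\qquad \beta=K_0/\ell,\qquad \mu=\beta S .
\]
The natural local units of $t,x,\z$ and velocity will be $\ell^{-4},\ell^{-1},\ell^{-2}$ and $\ell^3$. For two unknown functions $U,b$ of $(t,x,\z)$ (where $b$ is unrelated to $b_1$), write
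\begin{gather*}
a=1+b,\qquad V=U-S,\qquad \sigma=\beta U-b,\qquad Q=U_x+(\beta U)_\z,\\
L=\p_t+V\p_x+\sigma\p_\z-a\p_\z^2 ,
\end{gather*}
and consider the problem
\begin{align}\label{sys}
\left\{\begin{array}{l}
(L+1+\mu)U=0,\qquad (L+2a\p_\z)b=2aQ-\frac12b_\z^2,\\[1mm]
U|_{\z=0}=0,\qquad (b_\z-2b)|_{\z=0}=0,\qquad (U,b)|_{t=0}=(w_0,0).
\end{array}\right.
\end{align}
Where $U$ vanishes, $\z$ is a function of $V$, that is, a Crocco variable. The term $\mu U$ drives the system towards this situation.

\begin{lem}\label{change}
Let $(U,b)$ be a classical solution of \eqref{sys} with $|b|\le1/2$. Put $H=\int_0^\z a^{-1/2}d\z'$ and $v=LH$. In the coordinates $(t,x,y)$ with $y=H(t,x,\z)$, the pair $(V,v)$ solves \eqref{V} with $V|_{t=0}=w_0-S(y)$.
\end{lem}
\begin{proof}
Since $aH_\z^2=1$, the operator $L$ becomes $\p_t+V\p_x+v\p_y-\p_y^2$. Also $(L+1)V=(L+1+\mu)U=0$. The divergence of $(V,v)$ in $(x,y)$, multiplied by $H_\z$, equals
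\begin{align*}
H_\z V_x-H_xV_\z+v_\z&=H_\z(V_x+\sigma_\z)+L(H_\z)-b_\z H_{\z\z}\\
&=a^{-1/2}(Q-b_\z)-\tfrac12a^{-3/2}\big(Lb+\tfrac12b_\z^2\big)=0 .
\end{align*}
On the wall $v=a^{-1/2}(b_\z/2-b)=0$, and $H=\z$ at $t=0$.
\end{proof}

Assume \eqref{small} until the end of Section 4, and let $\bar\alpha=\min\{\alpha,4/5\}$. Taylor's formula and Sobolev's inequality in $x$, together with the last identity in \eqref{G}, give
\begin{align}\label{data}
\|w_0(x,\cdot)\|_{H^1(y,y+1)}\le\ep^3\big((1+S_0)e^{-y}\big)^{\bar\alpha}\le\ep^3\ell(y)^4\qquad(|\im x|\le3/4),
\end{align}
if $c$ is a small multiple of $\ep^3$. In local units $w_0$ is large, by a factor $\ell$. We remove its large part with an approximate solution of the inviscid equation for $U$.

\begin{lem}\label{phi}
There is a real function $\phi(t,x,\z)$ with $\phi|_{\z=0}=0$ and the following properties. Let
\[
D=\p_t+(\phi-S)\p_x+\beta\phi\,\p_\z,\qquad E=(D+1+\mu)\phi .
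\]
Around each real point $(x',\z')$, the functions $\phi$ and $E$ are holomorphic in the polydisc of radii $c\ell^{-1}$ and $c\ell^{-2}/(1+s)$, where $\ell,s$ are evaluated at the centre. In this polydisc
\[
|\phi|\le C\ep^3\ell^4e^{-2s},\qquad |\phi-\phi(t,x',\z')|\le C\ep^3\ell^3e^{-2s},\qquad |E|\le C\ep^3\ell^7e^{-2s}.
\]
Moreover, $|w_0-\phi|_{t=0}|\le C\ep^3\ell^3$ for $|\im x|\le1/2$.
\end{lem}
\begin{proof}
Extend $w_0$ as an odd function of $y$ and put
\[
\bar w(x,\z)=\pi^{-1/2}\int_{\mathbb R}\ell(\z)^2e^{-\ell(\z)^4(\z-y)^2}w_0(x,y)\,dy .
\]
For real $\z'\ge-1$, \eqref{data} gives $|w_0(x,y)-w_0(x,\z')|\le C\ep^3\ell(\z')^4|y-\z'|^{1/2}e^{|y-\z'|}$. The kernel has integral one, also for complex $\z$. Hence $|\bar w(x,\z)-w_0(x,\z')|\le C\ep^3\ell^3$ in the disc $|\z-\z'|\le c\ell^{-2}$. In a smaller disc, and for $|\im x|\le1/2$,
\[
|\bar w|+|\bar w_x|\le C\ep^3\ell^4,\qquad |\bar w_\z|\le C\ep^3\ell^5 .
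\]
Let $q=e^{-K_0s}$ and $\theta=\ell^{-5}(1-q)$. Define $\phi=q\Psi$, where
\[
\Psi=\bar w\big(x+t(S-q\Psi),\ \z-\theta\Psi\big).
\]
At a real point, the right-hand side is a contraction of the interval $|\Psi|\le C\ep^3\ell^4$, with Lipschitz constant $C\ep^3$. Its fixed point $\Psi'$ vanishes on the wall because $\bar w(x,0)=0$. Now let $(x,\z)$ vary in the polydisc and $\Psi$ in the disc $|\Psi-\Psi'|\le c\ell^3$. The two arguments of $\bar w$ move by at most $Cc\ell^{-1}$ and $Cc\ell^{-2}$. So the map is a contraction of this disc, and $\Psi$ is holomorphic with $|\Psi-\Psi'|\le C\ep^3\ell^3$. Since $s$ varies by $O(\ell^{-2})$ in the polydisc, the bounds on $\phi$ follow.

From $K_0\ell^4=\mu+\beta$ we get $D(\phi-S)=E-\phi=qD\Psi+\beta\phi(q_\z\Psi-1)$. Since $\theta_t=\beta q$, applying $D$ to the equation for $\Psi$ gives
\[
(1+tq\bar w_x+\theta\bar w_\z)D\Psi=\beta\phi\big(t\bar w_x(1-q_\z\Psi)-\theta_\z\Psi\bar w_\z\big).
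\]
We have $|q_\z|\le C$ and $|\theta_\z|\le C\ell^{-5}$. Hence $|D\Psi|\le C\ep^3\ell^7$ and $|E|\le C\ep^3\ell^7|q|$.
\end{proof}

By Cauchy's estimates, for $i\le3$ and $m\geq0$ we have at real points
\begin{align}\label{dphi}
|\p_x^m\p_\z^i\phi|\le C\ep^3\ell^{3+2i}(C\ell)^mm!\,e^{-s}\ \ (m+i\ge1),\qquad
|\p_x^m\p_\z^iE|\le C\ep^3\ell^{7+2i}(C\ell)^mm!\,e^{-s}.
\end{align}
Our unknowns will be $b$ and $u=U-\phi$. The function $u$ vanishes on the wall and satisfies
\begin{align}\label{u}
(L+1+\mu)u=-E-u(\phi_x+\beta\phi_\z)+b\phi_\z+a\phi_{\z\z}.
\end{align}

\medskip
\noindent{\bf Two linear lemmas.} Given a point $\z\ge0$ and a scale $h>0$, let $I=[\z-h,\z+h]\cap[0,\infty)$ and
\[
|F|_h=\sup_I|F|+\sup_{\z_1<\z_2\text{ in }I}\Big(\frac{d}{\z_2-\z_1}\Big)^{1/2}|F(\z_2)-F(\z_1)|,\qquad
\|f\|_h=\sup_I\big(|f|+h|f_\z|\big)+h^2|f_{\z\z}|_h .
\]
For norms of \emph{Neumann type} $d=h$, and for norms of \emph{Dirichlet type} $d=\min\{h,\z_1\}$. We use the Dirichlet type for $u$ and its equation, and the Neumann type for $b$ and its equation. Both versions of $|\cdot|_h$ are algebra norms and increase with $h$. Either version of $\|f\|_h$ controls the Neumann type norms $|f|_h$ and $h|f_\z|_h$. Note that $u_{\z\z}$ does not occur in the equation for $b$.

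The first lemma is a Schauder estimate without regularity in time, in the spirit of \cite{Br}.

\begin{lem}\label{Sch}
Let $f_t-f_{\z\z}=F$ for $t_0-h^2\le t\le t_0$, $|\z-\z_0|\le2h$, $\z>0$. If this set reaches the wall, assume $f=0$ or $f_\z=0$ there. Then, with norms of the corresponding type centred at $\z_0$,
\[
\|f(t_0)\|_h\le C\sup|f|+Ch^2\sup_t|F(t)|_{2h}.
\]
\end{lem}
\begin{proof}
Let $h=1$ and $\sup_t|F|_2=1$. Cut $F$ off outside $|\z-\z_0|\le3/2$, extend it by reflection, and subtract its Duhamel integral from $f$. The remainder is caloric, so its derivatives are controlled by its supremum. To estimate the Duhamel integral at $\z$, let $d=1$ in the Neumann case and $d=\min\{1,\z\}$ in the Dirichlet case. The extension satisfies $|F(\z')-F(\z)|\le C(|\z'-\z|/d)^{1/2}$ for all real $\z'$. Therefore
\[
|\p_\z^ie^{t\p_\z^2}F(\z)|\le Ct^{-i/2}(\sqrt t/d)^{1/2},\qquad i=2,3 .
\]
In the Dirichlet case, oddness also gives $|\p_\z^2e^{t\p_\z^2}F(\z)|\le C\z t^{-3/2}$, which we use for $t\ge d^2$. Integration in time bounds the second derivative. For two points at distance $l\le d$, we use $i=2$ for $t\le l^2$ and $i=3$ for $t\ge l^2$. This bounds the increment of the second derivative by $C(l/d)^{1/2}$.
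\end{proof}

The second lemma is the only form of hypoellipticity that we need. It is a minorization argument of Doeblin type.

\begin{lem}\label{Kol}
There is $c_0\in(0,1)$ with the following property. Let $d\ge0$, and let $f$ be defined for $-1\le t\le0$, $|x|\le10$, $|\z|\le10$, $\z\ge-d$. Suppose that $q=f_x$ has bounded derivatives $q_t,q_x,q_\z,q_{\z\z}$, continuous for $\z>-d$. If $d\le10$, suppose that $q=0$ or $q_\z=0$ on $\z=-d$. Then
\[
|q(0,0,0)|\le(1-c_0)\sup|q|+C\sup|f|+\sup|q_t+\z q_x-q_{\z\z}| .
\]
\end{lem}
\begin{proof}
Let $B$ be a Brownian motion with generator $\p_\z^2$ and $B_0=0$, and let $Y=|B+d|-d$. Stop the process $(-t,-\int_0^tY,Y_t)$ at $t=1$, or when $|x|$ or $|\z|$ reaches $10$, or, in the Dirichlet case, when it hits the wall. By It\^o's formula, $q(0,0,0)$ differs from the expectation of $q$ at the stopped point by at most the last term of the inequality.

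Fix a nonzero $\chi\in C_c^\infty(1/3,2/3)$ with $0\le\chi\le1$. Write $B=B'+\xi\chi$ with $\xi=-\int\chi''B/\int\chi'^2$. Then $\xi$ is Gaussian and independent of $B'$, and its density is at least some $c_1>0$ on $[0,1]$. Consider the event that $|B'|<2$ on $[0,1]$ and $B'>0$ on $[1/3,2/3]$. It is a nonempty open set of paths, so it has a probability $c_2>0$, independent of $d$.

Fix $B'$ in this event and let $\xi$ run through $[0,1]$. One possibility is that the process is stopped on the Dirichlet wall for all these $\xi$, where $q=0$. Otherwise it ends at $(-1,x'-\xi\int\chi,\z')$, with $x',\z'$ independent of $\xi$. In both cases the integral of $q=f_x$ over $\xi\in[0,1]$ is at most $C\sup|f|$ in modulus. The remaining part of the law has mass $1-c_1c_2$, so we may take $c_0=c_1c_2$.
\end{proof}

\section{Uniform Estimates}
In this section $f$ stands for $u$ or $b$, and $f^{(m)}=\p_x^mf$. A solution of \eqref{sys} is \emph{admissible} on $[0,T]$ if it is bounded and holomorphic in some strip $|\im x|<\rho$, is classical for $t>0$, and satisfies
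\begin{align}\label{adm}
|f-f|_{t=0}|+t^{1/2}|f_\z|+t|f_{\z\z}|_{\sqrt t}=O(t^{1/4})
\end{align}
uniformly in the strip and in $\z$.

Low derivatives will be measured with the local radius $1/\ell$. High derivatives need a radius that does not depend on $\z$. Let $J=\lceil S_0^{1/3}\rceil$ and $\kappa=1/100$. With an auxiliary integer $n\ge0$, set
\begin{gather*}
\lambda_j=(S+j^3)^{1/5}\quad(1\le j\le J),\qquad \lambda_j=\big(S_0+\max\{J,j-n\}^3\big)^{1/5}\quad(j>J),\\
k_j=K\lambda_je^{\kappa t}\Big(1+\Big(\frac{\lambda_j^4t}{1+t}\Big)^{1/5}\Big)^{\kappa},\qquad
N_m=\frac{m!}{(m+1)^3}\,k_1\cdots k_m .
\end{gather*}
The only role of $n$ is to make $k_j\to\infty$, so that the norms below are finite. No constant will depend on $n$. The weights for $u^{(m)}$ and $b^{(m)}$ are
\[
W_m^u=\ep^2\omega\,(m+1)^{-2/3}N_m,\qquad W^b_m=\ep\psi N_m\exp\Big(K_0\int_0^t\vartheta\Big),
\]
where
\[
\omega=\ell^3(1+s/16)^{-4}e^{-t/2},\qquad \psi=\big(1-(1+s)^{-2}\big)^{1/5},\qquad \vartheta=t^{-5/6}(1+t)^{-1}.
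\]
We write $W_m$ for the weight that belongs to $f$. Finally, define the rates
\begin{gather*}
\nu=1+\frac1t,\qquad \gamma=\frac{\psi}{t(1+s)^2},\qquad p_m=\big(S(m+1)k_{m+1}\big)^{2/3},\qquad \Gamma=p_0+\nu,\\
\Gamma_m=\Big(\frac{(m+1)k_{m+1}}{k_1}\Big)^{2/3}\Gamma+(m+1)\nu,\qquad \Gamma_m^*=\min\{\Gamma_m,(m+1)\Gamma\},
\end{gather*}
and the scales $h_m=\Gamma_m^{-1/2}$. The number $p_m$ is the enhanced dissipation rate of the shear $S$ at the frequency $(m+1)k_{m+1}$.

\begin{pro}\label{P}
Under \eqref{data}, every admissible solution on $[0,T]$ satisfies
\[
|f^{(m)}|\le W_m,\qquad \|f^{(m)}\|_{h_m}\le CW_m
\]
for $f=u,b$, all $m\ge0$ and all real $(t,x,\z)$ with $0<t\le T$.
\end{pro}

We first list the properties of the weights. We have $\lambda_1=\ell$, $\lambda_j\le\lambda_{j+1}\le2\lambda_j$ and $\lambda_j\le2j^{3/5}\ell$. Hence $k_j\le k_{j+1}\le Ck_j$ and $k_j\le Cj^{2/3}k_1$. It follows that $\Gamma_m/(m+1)^{2/3}$ is nondecreasing in $m$, that $\Gamma_{m+1}\le C\Gamma_m$, and that
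\begin{align}\label{Gam}
\ell^4\le C\Gamma,\qquad \Gamma_m\le C(m+1)^{10/9}\Gamma,\qquad (m+1)\nu\le\Gamma_m^*,\qquad \frac{k_1}{k_m}\Gamma_m\le C\Gamma_m^*\quad(m\ge1).
\end{align}
Differentiation, together with $\sum_{j\ge1}S/(S+j^3)\le C\min\{S,S^{1/3}\}$, gives for $i=1,2$
\begin{gather}
\p_t\log N_m\ge cm\psi\nu,\qquad \p_t\log\psi\ge c\gamma,\qquad -\p_t\log\omega\le\min\{\tfrac12+\tfrac14\ell^4,\,C\nu\},\label{dt}\\
|\p_\z^i\log W_m|\le C\min\{m+1,S,S^{1/3}\},\qquad |\p^i_\z\log W_0^b|\le C(1+s)^{-2},\qquad \p_\z W_m^b\le0.\label{dz}
\end{gather}
The constants in \eqref{dt}--\eqref{dz} do not depend on $K_0$. Next,
\begin{equation}\label{om}
\begin{gathered}
\omega(k_1+\ell^{-1}\Gamma^{1/2})\le C_K\psi\gamma,\qquad \omega+\ell^4e^{-s/4}\le C\gamma\le C\psi\nu,\\
\ell^2\le C\psi\Gamma^{1/2},\qquad S^{2/3}\le 2K^{-2/3}\psi p_0+2\vartheta .
\end{gathered}
\end{equation}
For $s\le1$ these follow from $\psi\sim s^{1/5}$, $k_1\le C_K\ell$, $1/t\le\Gamma\le C_K/t$ and $S\le t^{-5/4}$. For $s\ge1$ they follow from $\psi\ge1/2$, $\gamma\sim\ell^4s^{-3}$ and $k_1+\ell^{-1}\Gamma^{1/2}\le C_K\ell(se^t)^\kappa$.

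Put $c_j=(1+\min\{j,m-j\})^{-3}$. Since $k_j$ increases with $j$,
\begin{align}\label{Leib}
\binom mjN_jN_{m-j}\le Cc_jN_m,\qquad \binom mjN_jN_{m+1-j}\le Cc_j(m+1-j)k_1N_m\quad(j\ge1).
\end{align}
For $0<j<m$, the first bound holds with the additional factor $k_1/k_m$.

We also need cylinders that move with the flow. Fix $m$, a point $z_0=(t_0,x_0,\z_0)$, and a scale $h$ such that, at $z_0$,
\begin{align}\label{h}
(m+1)\nu h^2\le1,\qquad \nu h^2\le1/2,\qquad \ell^4h^2\le C .
\end{align}
Any $h\le h_m$ qualifies. Let $(X,Z)(t)$ start from $(x_0,\z_0)$ at time $t_0$ and solve
\[
\dot X=V(t,X,Z),\qquad \dot Z=(\beta\phi)(t,X,Z)\ \text{ if }\z_0>20h,\qquad \dot Z=0\ \text{ if }\z_0\le20h .
\]
The cylinder is
\[
\mathcal C=\{t_0-h^2\le t\le t_0,\ |x-X(t)|\le10S(\z_0)h^3,\ |\z-Z(t)|\le10h,\ \z\ge0\}.
\]
By Lemma \ref{phi} and \eqref{dphi},
\[
|\beta\phi|\le C\ep\min\{\omega,\ell^4\z\},\qquad |(\beta\phi)_x|\le C\ep\ell^3,\qquad |(\beta\phi)_\z|\le C\ep\ell^4 .
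\]
Hence $|Z-\z_0|\le C\ep\min\{\z_0,1/(m+1)\}$. In particular, $\mathcal C$ stays at distance at least $5h$ from the wall when $\z_0>20h$. On $\mathcal C$ the functions $S,\ell,\omega,\psi,k_j$ and all the rates are comparable with their values at $z_0$. By \eqref{dt} and \eqref{dz} we also have, on $\mathcal C$,
\begin{align}\label{cyl}
W_j\le e^{C(\ell^2h+\nu h^2+\ep)}W_j(z_0)\quad(j\le m+1),\qquad |\beta\phi-\dot Z|\le C\ep/h .
\end{align}

\begin{proof}[Proof of Proposition \ref{P}]
Let $\mathcal X(T)=\sup|f^{(m)}|/W_m$, the supremum being over $f$, $m$ and all real points with $0<t\le T$. By \eqref{adm}, the bound $\psi\ge c\min\{1,t^{1/5}\}$ and $k_j\to\infty$, the quotient tends to zero uniformly as $m\to\infty$. So $\mathcal X$ is finite and continuous. By \eqref{adm} and Lemma \ref{phi}, $\mathcal X(0+)\le C\ep$. It is therefore enough to assume $\mathcal X(T)\le1$ and to prove the second estimate together with $\mathcal X(T)\le1-c_0/2$. For $0<\theta\le1$ put
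\[
\mathcal Y_\theta=\sup\|f^{(m)}\|_{\theta h_m}/W_m .
\]
This is finite by \eqref{adm}.

\medskip
\noindent\emph{Step 1. The differentiated equations.} Let $L_u=L+1+\mu$ and $L_b=L+2a\p_\z$, and let $\sigma_u=\sigma$ and $\sigma_b=\sigma+2a$. Then $L_ff^{(m)}=F_m$. Here $F_m$ is the sum of the $m$-th derivative of the right-hand side in \eqref{u} or \eqref{sys} and of
\begin{align}\label{comm}
\sum_{j=1}^m\binom mj\Big(b^{(j)}\p_\z^2f^{(m-j)}-\sigma_f^{(j)}\p_\z f^{(m-j)}-V^{(j)}f^{(m+1-j)}\Big).
\end{align}
We claim that
\begin{align}\label{F}
|F_m|_{\theta h_m}\le C_K\,\ep\,\theta^{-2}(1+\mathcal Y_\theta)^2\,\psi\,\Gamma_m^*\,W_m .
\end{align}
Each term is at most quadratic in $(u,b)$ and carries at most two $\z$-derivatives of them. This accounts for the factor $\theta^{-2}(1+\mathcal Y_\theta)^2$, which we omit in the rest of this step.

For $j\ge1$, by \eqref{dphi} and \eqref{om}, the norms of $b^{(j)}$, $\sigma_f^{(j)}$ and $V^{(j)}$ are at most $C\ep\psi N_j$, $C\ep\psi\Gamma^{1/2}N_j$ and $C\ep\omega N_j$. So the first two terms of \eqref{comm} contribute at most
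\[
C\ep\psi W_m\sum_{j=1}^m\binom mj\frac{N_jN_{m-j}}{N_m}\Big(\frac{m+1}{m+1-j}\Big)^{2/3}\Gamma_{m-j}
\le C\ep\psi W_m\Big(\frac{k_1}{k_m}\Gamma_m+(m+1)^{2/3}\Gamma_0\Big).
\]
By \eqref{Gam}, this is at most $C\ep\psi\Gamma_m^*W_m$. By \eqref{Leib} and \eqref{om}, the third term contributes at most $C\ep(m+1)\omega k_1W_m\le C_K\ep(m+1)\gamma W_m$.

We have $\ell^7e^{-s}\le C\omega\ell^4e^{-s/4}$. So by \eqref{dphi} and \eqref{om}, the $m$-th derivative of the right-hand side of \eqref{u} has norm at most
\begin{align}\label{Fu}
C\ep^3\omega\min\{\gamma,\ell^4\}N_m\le C\ep(m+1)\min\{\gamma,\ell^4\}W_m^u .
\end{align}
From $k_{j+1}\le C(j+1)^{2/3}k_1$ and $\Gamma_j^{1/2}\le C(j+1)^{2/3}\Gamma^{1/2}$, the norm of $Q^{(j)}$ is at most $C\ep^2(j+1)\omega(k_1+\ell^{-1}\Gamma^{1/2})N_j$. By \eqref{om}, the norm of $(aQ)^{(m)}$ is therefore at most
\begin{align}\label{Fb}
C_K\ep(m+1)\gamma W_m^b .
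\end{align}
Finally, the norm of $(b_\z^2)^{(m)}$ is at most
\[
C\ep\psi\Big(\frac{k_1}{k_{m+1}}\Gamma_m+(\Gamma_0\Gamma_m)^{1/2}\Big)W_m^b\le C\ep\psi\Gamma_m^*W_m^b .
\]
Since $(m+1)\gamma\le\psi\Gamma_m^*$, this proves \eqref{F}.

\medskip
\noindent\emph{Step 2. Normal derivatives.} Use the cylinder with $h=\theta h_m$. The heat operator applied to $f^{(m)}(t,X(t),Z(t)+\cdot)$ equals
\begin{align}\label{frozen}
F_m+b\,\p_\z^2f^{(m)}-(\sigma-\dot Z)\p_\z f^{(m)}-(V-\dot X)f^{(m+1)}-(L_f-L)f^{(m)} .
\end{align}
For $f=b$ we also multiply by $e^{-2(\z-Z)}$. This turns the boundary condition into the Neumann condition and adds constant multiples of $b^{(m)}$ and $\p_\z b^{(m)}$. Write
\[
V-\dot X=\big(S(Z)-S(\z)\big)+\big(U(t,X,\z)-U(t,X,Z)\big),
\]
and note that
\[
h_m^3W_{m+1}\le k_1\Gamma^{-3/2}W_m,\qquad Sk_1\le\Gamma^{3/2},\qquad \omega k_1\le C_K\Gamma,\qquad (1+\mu)h^2\le C .
\]
Multiply \eqref{frozen} by $h^2/W_m(z_0)$. The terms without a factor $\ep$ are $(S(Z)-S)f^{(m+1)}$, $(1+\mu)u^{(m)}$, and the constant multiples of $b^{(m)}$ and $\p_\z b^{(m)}$. They contain at most one $\z$-derivative. By interpolation with $\mathcal X\le1$, their norms are at most $C(1+\mathcal Y_\theta^{3/4})$. By \eqref{cyl} and \eqref{F}, all other terms are at most $C_K\ep(1+\mathcal Y_\theta)^2$. Lemma \ref{Sch} gives
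\[
\mathcal Y_\theta\le C+C\mathcal Y_\theta^{3/4}+C_K\ep(1+\mathcal Y_\theta)^2 .
\]
So for each $\theta$, either $\mathcal Y_\theta\le C$ or $\mathcal Y_\theta\ge1/(C_K\ep)$. The first alternative holds for small $\theta$, because $\mathcal Y_\theta\le C+\theta\mathcal Y_1$. A covering argument gives $\mathcal Y_{2\theta}\le C\mathcal Y_\theta$, so the first alternative persists when $\theta$ is doubled. Thus $\mathcal Y_1\le C$, with $C$ independent of $K$.

\medskip
\noindent\emph{Step 3. Points where the shear dominates.} We show that $|f^{(m)}(z_0)|\le(1-c_0/2)W_m(z_0)$ if
\begin{align}\label{shear}
m\ge1,\qquad p_0\ge K^{1/3}\nu,\qquad p_m\ge K^{1/3}(m+1)\nu\qquad\text{at }z_0 .
\end{align}
In this case $\Gamma\le2p_0$, $p_m\le\Gamma_m\le3p_m$ and $p_m\ge cK^{1/3}\ell^4$. Take $h^2=\Lambda/p_m$ and write $\bar S=S(\z_0)$. We write $o(1)$ for a quantity that can be made arbitrarily small, for fixed $\Lambda$, by taking $K$ large and then $\ep$ small. Then
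\[
(m+1)\nu h^2+\ell^4h^2=o(1),\qquad \bar Sh^3(m+1)k_{m+1}=\Lambda^{3/2}.
\]
With $t=t_0+h^2\hat t$, define
\[
\hat f(\hat t,\hat x,\hat\z)=\frac{f^{(m-1)}\big(t,X(t)+\bar Sh^3\hat x,Z(t)+h\hat\z\big)}{\bar Sh^3\,W_m(z_0)},
\]
and multiply it by $e^{-2h\hat\z}$ if $f=b$. By \eqref{cyl}, $|\hat f|\le C\Lambda^{-3/2}$ and $|\hat f_{\hat x}|\le1+o(1)$.

On $\mathcal C$, Step 2 and \eqref{om} give $|V_x|\le C_K\ep\nu$ and $|U_\z|\le C\ep\omega\Gamma^{1/2}\le C_K\ep\bar S$. Therefore
\[
V-\dot X=\bar S(\z-Z)+o(1)\bar Sh,\qquad |\sigma-\dot Z|\le C\ep/h .
\]
Also $h^2(1+\mu+h_m^{-1})=o(1)$. Insert these bounds, \eqref{F} and $\mathcal Y_1\le C$ into \eqref{frozen}. We obtain
$(\p_{\hat t}+\hat\z\p_{\hat x}-\p_{\hat\z}^2)\hat f_{\hat x}=o(1)$.
Lemma \ref{Kol} yields
\[
|f^{(m)}(z_0)|/W_m(z_0)\le1-c_0+C\Lambda^{-3/2}+o(1).
\]
The claim follows when $\Lambda$ is large.

\medskip
\noindent\emph{Step 4. The remaining points.} We have $|b|\le1/2$ and $|\beta U|\le C\ep\omega$. Also $\ell^4\le1+S/\ell$ and $\min\{S,S^{2/3}\}\le2S/\ell$. Hence \eqref{dt}--\eqref{om} give, with $C_0$ independent of $K_0$,
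\begin{align*}
\frac{L_uW_m^u}{W^u_m}&\ge cm\psi\nu+\frac14+(K_0-C_0)\frac S\ell-C\ep(m+1)\omega,\\
\frac{L_bW_m^b}{W^b_m}&\ge cm\psi\nu+c\gamma+(K_0-C_0)\vartheta-C\ep(m+1)\omega-C_0\min\{m,1\}K^{-2/3}\psi p_0 .
\end{align*}
We fix $K_0=C_0+2$. Suppose that $m\ge1$ and \eqref{shear} fails. Then $p_0+\Gamma_m^*\le CK^{1/3}(m+1)\nu$, so
\begin{align}\label{super}
L_fW_m\ge cm\psi\nu\,W_m,\qquad |F_m|\le C_K\ep\,m\psi\nu\,W_m .
\end{align}
For $m=0$, by \eqref{Fu} and \eqref{Fb}, we have at every point
\begin{equation}\label{super0}
\begin{aligned}
L_uW_0^u&\ge c\ell^4W_0^u,&\qquad |L_uu|&\le C\ep\ell^4W_0^u,\\
L_bW_0^b&\ge c(\gamma+\vartheta)W_0^b,&\qquad |L_bb|&\le C_K\ep\gamma W_0^b+b_\z^2 .
\end{aligned}
\end{equation}

Suppose now that $q=\pm f^{(m)}/W_m$ has supremum greater than $1-c_0/2$. For small $\eta>0$, the function $q-\eta(1+x^2+\z^2)^{1/2}$ attains its maximum at a point where $q>1-c_0/2$. The time of this point is bounded away from zero, and by Step 3 condition \eqref{shear} fails there. The point is not on the wall: there $q=0$ if $f=u$, and $q_\z\ge2q>0$ if $f=b$, by \eqref{dz}. So at this point
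\[
\pm F_m/W_m\ge q\,L_fW_m/W_m-O(\eta).
\]
If $f=b$ and $m=0$, then $q_\z=O(\eta)$ and \eqref{dz} also give $b_\z^2\le(C\ep\vartheta+O(\eta))W_0^b$. The functions $\psi\nu$, $\ell$ and $\vartheta$ have positive lower bounds on $(0,T]$. Hence, as $\eta\to0$, we contradict \eqref{super} or \eqref{super0}. Therefore $\mathcal X(T)\le1-c_0/2$.
\end{proof}

\section{The Proof of Theorem \ref{T1}}

\noindent\emph{Step 1. Global solution of \eqref{sys}.} For local existence we use the weighted contraction argument of Nirenberg and Nishida \cite{Ni}. The components of $f=(u,b/(2-e^{-2\z}))$ satisfy the Dirichlet and the Neumann condition respectively, and
\begin{align}\label{semi}
f_t-f_{\z\z}=bf_{\z\z}+P .
\end{align}
Here $P$ is a quadratic polynomial in $(f,f_\z,f_x)$, in which $f_x$ is multiplied neither by $f_x$ nor by $f_\z$. Its coefficients are holomorphic in a fixed strip in $x$, and are bounded together with their $\z$-derivatives.

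Let the data, at an initial time that we call $0$, be holomorphic in $|\im x|<2\rho$ and bounded by $M$ in $C^{1/2}_\z$. Assume that $u=0$ on the wall and $|b|\le C\ep$. For small $\eta>0$, work in the region where $t>0$ and $d=\eta(\rho-|\im x|)-t>0$. Put $h^2=\min\{t,d\}$. For $F$ continuous and holomorphic in $x$, let $[F]=\sup h^{3/2}|F|_h$, and let $\mathcal DF$ be its Duhamel integral. Then
\begin{align}\label{Duh}
t^{-1/4}|\mathcal DF|+h^{1/2}|\p_\z\mathcal DF|+h^{3/2}|\p_\z^2\mathcal DF|_h+\eta^{-1}h^{3/2}|\p_x\mathcal DF|_h\le C[F].
\end{align}
To see this, let $[F]=1$. For $t'<t$ put $d'=d+t-t'$, so that $|F(t')|\le t'^{-3/4}+d'^{-3/4}$. Integration gives the first bound. For the $\z$-derivatives, use Lemma \ref{Sch} on the part $t'>t-h^2/2$. On the rest use
\[
\int_0^{t-h^2/2}(t-t')^{-i/2}\big(t'^{-3/4}+d'^{-3/4}\big)dt'\le Ch^{1/2-i},\qquad i=1,2,3 .
\]
Cauchy's estimate gives $|F_x(t')|\le C\eta d'^{-1}(t'^{-3/4}+d'^{-3/4})$, whose integral is at most $C\eta h^{-3/2}$. It also gives $|\p_x\p_\z\mathcal DF|\le C\eta h^{-5/2}$. This proves \eqref{Duh}.

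Now substitute $f=e^{t\p_\z^2}f(0)+\mathcal DF$ into the right-hand side of \eqref{semi}. We have $|\p_\z^ie^{t\p_\z^2}f(0)|\le CMh^{1/2-i}$ for $i=1,2,3$. By \eqref{Duh}, on any fixed ball the resulting map of $F$ has Lipschitz constant $C\ep+o(1)$ as $\eta\to0$. Its value at $F=0$ has norm at most $C\ep M+o(1)$. So it is a contraction of any given ball of radius at least $M$ when $\eta$ is small. We obtain a solution satisfying \eqref{adm}, unique in this class, on a time interval that depends only on $\rho,M,S_0$.

Apply Proposition \ref{P} to the maximal admissible solution and let $n\to\infty$. In the limit, $k_j\le C_*e^{\kappa t}$ and $\Gamma_m\le C_*(m+1)\nu e^{\kappa t}$. Summing the Taylor series in $x$, we find
\begin{align}\label{strip}
\|u\|_h\le C_*e^{-t/2},\quad \|b\|_h\le C\ep\qquad\text{for }|\im x|\le2\rho,\quad \rho=c_*e^{-\kappa t},\quad h=\rho\min\{1,\sqrt t\}.
\end{align}
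Near a finite maximal time, the local construction could thus be restarted with a uniform lifespan. Hence the solution is global, and Lemma \ref{change} gives a global solution of \eqref{V}.

\medskip
\noindent\emph{Step 2. Decay in $\z$.} For real $x$ we have $|\sigma|\le C_*$. So if $\alpha_1>0$ is small, depending on $S_0$ and $\alpha$, then $e^{-\alpha_1\z}$ is a supersolution of $L+1+\mu$. By \eqref{data}, $|U|\le C_*e^{-\alpha_1\z}$. By \eqref{adm} and \eqref{strip}, $|U|+|U_{xx}|+|U_{\z\z}|\le C_*t^{-3/4}$. Interpolation gives $|Q|\le C_*t^{-3/8}e^{-\alpha_1\z/2}$.

The equation for $b$ can be written as $(L+2a\p_\z)\sqrt a=\sqrt a\,Q$. On the wall, $\p_\z\sqrt a$ has the sign of $\sqrt a-1$. For small $\alpha_1$, the maximum principle gives $|b|\le C_*t^{5/8}e^{\kappa t-\alpha_1\z/2}$. By the three lines theorem, $|b|\le C_*t^{1/2}e^{\kappa t-2\alpha_1\z/5}$ for $|\im x|\le\rho/5$. Consequently
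\begin{align}\label{Hx}
|H_x|\le C_*e^{3\kappa t}\min\{1,\sqrt t,\z\}\qquad(|\im x|\le\rho/10).
\end{align}

\medskip
\noindent\emph{Step 3. Analyticity in the original variables.} Since $H$ depends on $x$, we first need analyticity in $\z$. We use the classical majorant method; compare \cite{Fr}. Fix a real point $(t',x',\z')$ with $t',\z'>0$, and let $l=c_*\rho(t')\min\{1,\sqrt{t'},\z'\}$. Centre the variables at this point and rescale $t$ by $l^2$, and $x,\z$ by $l$. Then $f=(u,b)$ solves an equation of the form \eqref{semi} in $\mathcal Q_0$, where
\[
\mathcal Q_d=\{d-1\le t\le0,\ x\in\mathbb C,\ |x|\le1-d,\ \z\in\mathbb R,\ |\z|\le1-d\}.
\]
By Lemma \ref{phi}, the coefficients are holomorphic and bounded by $C_*$ for complex $|x|,|\z|\le2$. By \eqref{strip}, $f$ is bounded in $C^{2,1/2}_\z$, and $b$ is $O(\ep)$ in this norm. So the interior estimate of Lemma \ref{Sch} holds, by the usual absorption, for $\p_t-(1+b)\p_\z^2$. Difference quotients show that $f$ is smooth in $\z$. Put
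\[
a_i=\sup_{0<d<1}\ \frac{d^{\,i}}{i!}\ \sup_{\mathcal Q_d}\|\p_\z^if\|_{d/(10(i+1))}.
\]
Differentiate the equation $i$ times in $\z$ and apply the interior estimate with $h=d/(10(i+1))$. On $\mathcal Q_{d-2h}$, using Cauchy's estimate for $f_x$, we have
\begin{align*}
|\p_\z^jf|_h+h|\p_\z^jf_\z|_h+h|\p_\z^jf_x|_h&\le Cj!\,d^{-j}a_{j-1}\qquad(1\le j\le i),\\
h^2|\p_\z^jf_{\z\z}|_h&\le Cj!\,d^{-j}a_j\qquad(0\le j<i).
\end{align*}
By Leibniz' rule, the formal series $\mathcal A=\sum a_iz^i$ is dominated coefficientwise by
\[
C_*z\mathcal A^2+C_*(1-C_*z)^{-1}(1+z\mathcal A)^2 .
\]
The corresponding equation for $\mathcal A$ has a convergent solution, by the implicit function theorem. Hence $a_i\le C_*^{i+1}$. So at time $t'$, the functions $u,b$ extend holomorphically to $|\z-\z'|\le c_*l$, with $|u|\le C_*$ and $|b|\le1/4$. By \eqref{strip}, the same argument applies when the centre $x'$ is complex with $|\im x'|\le\rho$.

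Now let $x'$ be real and $y=H(t',x',\z')$. If $|x-x'|\le c_*e^{-4\kappa t'}$, then by \eqref{Hx} the number $|H(t',x,\z')-y|$ is less than half the radius of the above disc in $\z$. In this disc $|H_\z-1|\le1/4$. So the equation $H(t',x,\z)=y$ has a unique solution $\z$ in the disc, and it is holomorphic in $x$. We conclude that $w(t,\cdot,y)$ is holomorphic and bounded by $C_*$ in the strip $|\im x|\le c_*e^{-t/25}$.

For real $x$, Step 2 and $\z\ge y/2$ give $|w|\le C_*e^{-\alpha_1y/2}$. By the three lines theorem, the solution is analytic in the sense of Section 1. The maximum principle for $G$, applied from $t=1$, gives $|w|\le C_*e^{-t}$ for real $x$. Using the three lines theorem again, $|w|\le C_*e^{-t/4-\alpha_1y/8}$ in half of the strip. Thus, at real points,
\begin{align}\label{coef}
|\p_x^jw|+|\p_x^jv|\le\Theta(t)\,j!\,\rho_1(t)^{-j}\quad(j\ge0),\qquad \Theta=C_*e^{-t/5},\quad \rho_1=c_*e^{-t/25}\le1 .
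\end{align}

\medskip
\noindent\emph{Step 4. Uniqueness.} Let $(V,v)$ and $(V',v')$ be analytic solutions with the same datum. Their difference $(\tilde w,\tilde v)$ satisfies
\[
\tilde w_t-\tilde w_{yy}=-(1+V'_x)\tilde w-\tfrac12\big((V+V')\tilde w\big)_x-\tilde vV_y-(v'\tilde w)_y .
\]
Let $\mathcal E(t,\rho)$ be the supremum of $e^{\alpha_0y}|\tilde w|$ up to time $t$ over $|\im x|\le\rho$. By Duhamel's formula and $V_y=O(t^{-1/2}e^{-\alpha_0y})$, for small $\rho<\rho'$ we have
\[
\mathcal E(t,\rho)\le C'\sqrt t\,\mathcal E(t,\rho)+\frac{C'}{\rho'-\rho}\int_0^t\mathcal E(t',\rho')\frac{dt'}{\sqrt{t'}},
\]
where $C'$ depends on the two solutions. For small $t$, absorb the first term and iterate $j$ times with equal steps in $\rho$. This gives $\mathcal E(t,\rho)\le C''(C''j\sqrt t)^j/j!$, which tends to zero if $t$ is small. Repeating the argument proves uniqueness.

\medskip
\noindent\emph{Step 5. The decay estimate.} We regard \eqref{G} as a linear equation whose coefficients satisfy \eqref{coef}. Let $\tau(t)\le\rho_1(t)/2$ and $G_m=\tau^me^{\alpha'y}\p_x^mG/m!$. For the diffusion we use
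\[
\int\p_yG\,\p_y(e^{2\alpha'y}G)=\|\p_y(e^{\alpha'y}G)\|_{L^2}^2-\alpha'^2\|e^{\alpha'y}G\|_{L^2}^2 .
\]
The boundary term has a good sign. So, with $L^2(\mathbb R^2_+)$ norms,
\begin{align*}
&\frac12\frac d{dt}\|G_m\|^2-m\frac{\dot\tau}\tau\|G_m\|^2+\|\p_yG_m\|^2+(1-\alpha'^2)\|G_m\|^2\\
&\quad\le\alpha\Theta\|G_m\|^2+2\Theta\|G_m\|\sum_{j=1}^m2^{-j}\Big(\frac{m+1-j}{\rho_1}\|G_{m+1-j}\|+\|\p_yG_{m-j}\|+\alpha\|G_{m-j}\|\Big).
\end{align*}
To justify this, note that \eqref{w} gives $w\in C_tH^1_y\cap L_t^2H_y^2$ on bounded time intervals, uniformly for $x$ in a strip. One may therefore compute with the weights $e^{\alpha'\min\{y,1/\eta\}-\eta|x|}$ and let $\eta\to0$.

Sum the inequality over $m\le m_0$, for any $m_0$. By Young's inequality, the right-hand side is at most
\[
C\frac{\Theta}{\rho_1}\sum m\|G_m\|^2+\sum\|\p_yG_m\|^2+C_*(\Theta+\Theta^2)\sum\|G_m\|^2 .
\]
Take $\tau=\frac12\rho_1\exp(-C\int_0^t\Theta/\rho_1)$. The functions $\Theta/\rho_1$ and $\Theta^2$ are integrable on $(0,\infty)$, and halving $\tau$ restores the factor $(m+1)^r$. Thus
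\begin{align}\label{lin}
\|G(t)\|_{X^r_{c_*\rho_1(t),\alpha'}}\le C_*e^{-(1-\alpha'^2)t}\|G(0)\|_{X^r_{1,\alpha'}} .
\end{align}

It remains to make the radius independent of time. For $\alpha'=\min\{\alpha,1/2\}$, the right-hand side of \eqref{lin} is $O(e^{-3t/4})$, while $\rho_1^{3/2}=c_*e^{-3t/50}$. So at some time $t_*(r,\alpha,\tau_0)$ the solution satisfies condition \eqref{XY} for its current radius. By the theorem of Xie and Yang and Step 4, after $t_*$ it keeps a fixed radius and decays exponentially. Hence \eqref{coef} also holds with a constant $\rho_1$ and an exponentially decaying $\Theta$. With this choice, \eqref{lin} is \eqref{decay}. The proof of Theorem \ref{T1} is complete. \qed

\section{The Proof of Theorem \ref{T2}}
We return to the variable $y$. We must find data for \eqref{V} with
\begin{align}\label{goal}
\|G_0\|_{X^r_{1,\alpha}}\le C(1+S_0)^{\min\{\alpha,4/5\}}
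\end{align}
and no analytic solution on $[0,1]$. Suppose that the data $V_0$ chosen below have such a solution. Replace $V,v,t$ by $e^tV,e^tv,1-e^{-t}$, keeping the same names. Then
\begin{align}\label{undamped}
V_t+VV_x+vV_y=(1-t)^{-1}V_{yy},\qquad V_x+v_y=0 .
\end{align}
We have $V\le-S_0$ on the wall, and $V\to0$ uniformly as $y\to\infty$. We work on $0\le t\le T=10/A$, where $A\ge20$. The maximum principle gives
\begin{align}\label{mp}
|V_y+V|\le\sup|G_0|,\qquad V\le\sup V_0,\qquad |V|\le2\sup|V_0| .
\end{align}

For a constant $\eta$, the function $q(t,y)=V(t,x_0+\eta t,y)-\eta$ solves
\begin{align}\label{line}
q_t+vq_y+V_xq=(1-t)^{-1}q_{yy},
\end{align}
an equation with bounded coefficients. If $\eta>-S_0$ and $\eta\ne0$, then $q$ does not vanish on the wall or for large $y$. By Sturm's theorem \cite{An}, the number of sign changes of $q(t,\cdot)$ does not increase with $t$. In both examples below, $V_0(x,\cdot)$ decreases on at most one interval. So for these $\eta$, the function $V-\eta$ changes sign at most three times on every vertical line.

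For a constant $\bar\eta$, put
\[
\Phi(x)=\bar\eta+Ae^{-x^2},\qquad \xi(t,x,\eta)=\eta-\Phi(x-t\eta).
\]
Then $|\p_x\xi|\le A$ and $|\p_\eta\xi|\le11$. The set $\xi=0$ is the graph of $\Phi$ transported by Burgers' equation, and it has overturned by time $T$. More precisely:
\begin{align}\label{fold}
\text{no continuous function $\eta(x)$ on $|x-\bar\eta T|\le20$ satisfies }|\xi(T,x,\eta(x))|\le A/10 .
\end{align}
Indeed, $x_0(x)=x-T\eta(x)$ would satisfy $|x-\bar\eta T-x_0-10e^{-x_0^2}|\le1$. So $x_0$ is negative at the left end and exceeds $2$ at the right end. There are then $x'<x''$ with $x_0(x')=0$ and $x_0(x'')=2$. But $x'-\bar\eta T\ge9$ and $x''-\bar\eta T\le4$, which is absurd.

The next lemma says that viscosity cannot remove a maximum quickly, however rough the solution is in $x$.

\begin{lem}\label{pers}
There is an absolute constant $C_1$ with the following property. Let $M>0$, $\epsilon=C_1M\sqrt T$, $0<t_1\le T$, $x_1,\eta\in\mathbb R$, and
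\[
\Omega=\{(t,x):\ 0\le t\le t_1,\ |x-x_1+\eta(t_1-t)|\le\epsilon(t_1-t)\}.
\]
Let $\mathcal B$ be a bounded, relatively open and closed subset of $\{(t,x,y):(t,x)\in\Omega,\ V>\eta\}$ whose closure does not meet the wall. Assume that $|V_y|\le M$ in $\mathcal B$, and that $V-\eta'$ changes sign at most three times on each vertical line for $\eta<\eta'<\eta+\epsilon$. If $\mathcal B$ has no point above $(t_1,x_1)$, then there is $(0,x_0)\in\Omega$ such that $V\le\eta+\epsilon$ at all points of $\mathcal B$ above $(0,x_0)$.
\end{lem}
\begin{proof}
By Galilean invariance we may take $\eta=0$ and $x_1=0$. Let $\mathcal V(t,x)$ be the supremum of $V$ over the points of $\mathcal B$ above $(t,x)$, or $0$ if there are none. For $\tau>0$ put $\Delta=C_2M\sqrt\tau$, and let $C_1=30C_2$. Consider the statement
\[
(\mathrm P_\tau)\qquad\text{there is $x'$ with $|x'|\le\Delta\tau$ and $\mathcal V(t_1-\tau,x')\le\Delta$.}
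\]
Since $V$ is Lipschitz near $t=t_1$, we have $\mathcal V(t_1-\tau,0)=O(\tau)$. So $(\mathrm P_\tau)$ holds for small $\tau$. We show that $(\mathrm P_\tau)$ implies $(\mathrm P_{4\tau})$ when $4\tau\le t_1$. Then $(\mathrm P_{t_1})$ holds, which proves the lemma. All points used below satisfy $t_1-t\ge\tau/2$ and $|x|\le8\Delta\tau$, so they lie in $\Omega$.

Apply the maximum principle to \eqref{line} in $\mathcal B$, along the rays from $(t_1-\tau,x')$ with speeds in $[\Delta,3\Delta/2]$. At the time $t_2=t_1-\tau/2$ it gives $\mathcal V\le3\Delta/2$ on the interval $I=x'+[\Delta\tau/2,3\Delta\tau/4]$. Let $\varphi\ge0$ be a fixed bump function, rescaled to the rectangle $I\times[3\Delta/2,2\Delta]$. Put
\[
\mathcal I(t)=\iint_{\mathcal B(t)}\varphi\big(x-(t-t_2)V,\,V\big)\,dx\,dy,\qquad t_1-4\tau\le t\le t_2 .
\]
Then $\mathcal I(t_2)=0$. As a function of $(t,x,V)$, the integrand is annihilated by $\p_t+V\p_x$, and its second derivative in $V$ is $O(\Delta^{-2})$. By \eqref{undamped} and integration by parts,
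\[
|\mathcal I'(t)|\le\frac C{\Delta^2}\iint_{\mathcal B(t)\cap\{|x|\le8\Delta\tau,\ V\le2\Delta\}}V_y^2\,dx\,dy\le CM\tau .
\]
In the last inequality we used the coarea formula in $y$, Sard's theorem and the bound on sign changes. Thus $\mathcal I(t_1-4\tau)\le CM\tau^2$.

If $(\mathrm P_{4\tau})$ fails, then at time $t_1-4\tau$ the function $V$ takes all values in $(0,2\Delta]$ in $\mathcal B$, above each $x$ with $|x|\le8\Delta\tau$. Since $|V_y|\le M$, we get $\mathcal I(t_1-4\tau)\ge M^{-1}\iint\varphi=cC_2^2M\tau^2$. This is a contradiction if $C_2$ is large.
\end{proof}

Fix $\chi\in C_c^\infty(0,2)$ which is nondecreasing on $(0,1)$, nonincreasing on $(1,2)$, and equal to $1$ on $[1/2,3/2]$. We choose it so that each set $\{e^y\chi'(y)<-c\}$, $c>0$, is an interval or is empty.

\medskip
\noindent{\bf First example: a jet above the shear.} Let $y_0=\log(1+S_0)$ and $\bar\eta=0$. For a large absolute constant $A$, take
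\[
V_0=-S(y)+Ae^{-x^2}\chi(y-y_0).
\]
Then $\|G_0\|_{X^r_{1,\alpha}}\le CA(1+S_0)^\alpha$. By \eqref{mp}, $|V_y|\le M=CA$ where $V>0$, so $\epsilon=C\sqrt A$. The function $\eta_+(t,x)=\sup_yV\ge0$ is continuous, and $\Phi-1\le\eta_+(0,\cdot)\le\Phi$.

If $0<\eta<\eta_+(T,x)$, the maximum principle for \eqref{line} gives $\eta<\Phi(x-T\eta)$. Hence $\xi(T,x,\eta_+)\le0$; this is also clear when $\eta_+(T,x)=0$. If $\eta>\eta_+(T,x)$, apply Lemma \ref{pers} with $\mathcal B=\{V>\eta\}$. It gives a point $x_0$ within $\epsilon T$ of $x-T\eta$ such that $\Phi(x_0)-1\le\eta+\epsilon$. Hence $\xi(T,x,\eta_+)\ge-1-11\epsilon$. For large $A$, these two bounds contradict \eqref{fold}.

This example satisfies \eqref{goal} when $\alpha\le4/5$, and for every $\alpha$ when $S_0$ stays bounded.

\medskip
\noindent{\bf Second example: a thin reversed layer inside the shear.} Let $B$ be a large absolute constant, and let $S_0$ be large in terms of $B$. Put
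\[
A=BS_0^{4/5},\qquad d=S_0^{-2/5},\qquad \bar\eta=-S(1),
\]
and take
\[
V_0=-S(y)+e^{-x^2}\chi(y)\Big(A-2e^{1600}\int_1^yS(z)\,\chi\Big(1+\frac{z-1}d\Big)dz\Big).
\]
Then $\|G_0\|_{X^r_{1,\alpha}}\le C(A+S_0d^{1/2})\le CBS_0^{4/5}$. By \eqref{mp}, $|V_y|\le M=CS_0$. So $\epsilon=CB^{-1/2}S_0d$, with $C$ independent of $B$.

The function $V_0(x,\cdot)$ decreases on at most one interval. This interval lies in $|y-1|\le d$, where $V_0=\Phi+O(S_0d)$. For $|x|\le40$ we have $\p_yV_0\le-S$ on $|y-1|\le d/2$. Therefore
\begin{align}\label{init}
\pm\big(V_0(x,1\mp d/2)-\Phi(x)\big)\ge\Delta_0:=S_0d/10\qquad(|x|\le40).
\end{align}
We choose $B$ so that $\epsilon\le\Delta_0/50$.

Let $\mathcal N$ be the open set of $(t,x,\eta)$ with $-S_0<\eta<0$ such that
\begin{align}\label{N}
V(t,x,y')>\eta>V(t,x,y'')\qquad\text{for some }y'<y''.
\end{align}
This condition means that $V-\eta$ changes sign three times. By Sturm's theorem,
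\begin{align}\label{band}
|\xi|\le CS_0d\le A/10\qquad\text{on }\mathcal N .
\end{align}
In particular, on $\mathcal N$ the level $\eta$ is within $3A/2$ of $\bar\eta$, so it is far from $-S_0$ and from $0$. Let
\[
\mathcal T(t')=\{0\le t\le t',\ |x-\bar\eta t|\le40-2At\}.
\]
By a \emph{section} over $\mathcal T(t')$ we mean a continuous function $\eta_*(t,x)$ whose graph lies in $\mathcal N$. By \eqref{init}, $\Phi$ is a section over $\mathcal T(0)$. We shall construct one over $\mathcal T(T)$. By \eqref{band}, this contradicts \eqref{fold}.

Given a section, choose $y',y''$ as in \eqref{N} for the level $\eta_*$, and set
\[
\eta_+=\max_{y\le y''}V,\qquad \eta_-=\min_{y\ge y'}V .
\]
There are at most three sign changes. So $\eta_\pm$ do not depend on the choice of $y',y''$, and the maximum is attained below the minimum. Since $y',y''$ can be kept locally constant, $\eta_\pm$ are continuous. Moreover $\eta_-<\eta_*<\eta_+$, and all levels between $\eta_-$ and $\eta_+$ belong to $\mathcal N$. We claim that
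\begin{align}\label{sep}
\pm\xi(t,x,\eta_\pm(t,x))\ge\Delta_0/2\qquad\text{on }\mathcal T(t').
\end{align}

At $t=0$ this holds with $\Delta_0$ in place of $\Delta_0/2$, by \eqref{init}. Suppose that it holds on $\mathcal T(t_1)$. Take $(t_1,x_1)\in\mathcal T(t_1)$ and $\eta=\eta_+(t_1,x_1)$. The triangle $\Omega$ of Lemma \ref{pers} lies in $\mathcal T(t_1)$, because $|\eta-\bar\eta|+\epsilon\le2A$. On $\Omega$ we have $\xi(t,x,\eta)\ge\Delta_0/2-10\epsilon>0$, so $\eta_-\ne\eta$ there by \eqref{sep}. By connectedness, $\eta_-<\eta$ on $\Omega$.

On $\Omega$ we may thus choose $y''$ with $V(t,x,y'')<\min\{\eta,\eta_*\}$. By the bound on sign changes, the set $\mathcal B=\{V>\eta,\ y<y''\}$ does not depend on this choice. Since $y''$ can be kept locally constant, $\mathcal B$ satisfies the hypotheses of Lemma \ref{pers}. The lemma gives $x_0$ within $\epsilon T$ of $x_1-t_1\eta$ such that $\Phi(x_0)+\Delta_0\le\eta_+(0,x_0)\le\eta+\epsilon$. Hence
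\[
\xi(t_1,x_1,\eta_+)\ge\Delta_0-11\epsilon\ge3\Delta_0/4 .
\]
Equation \eqref{undamped} is invariant under $(x,V)\mapsto(-x,-V)$. So the same argument, with $\eta=\eta_-(t_1,x_1)$ and $\mathcal B=\{V<\eta,\ y>y'\}$, gives $\xi(t_1,x_1,\eta_-)\le-3\Delta_0/4$. Now \eqref{sep} follows by continuity.

Since $|\p_\eta\xi|\le11$, \eqref{sep} implies $\eta_+-\eta_-\ge\Delta_0/11$. Replace $\eta_*$ by $(\eta_++\eta_-)/2$, and continue it beyond $t'$ as a function independent of time. By the uniform continuity of $V$, it remains a section for an additional time that does not depend on $t'$. After finitely many steps we reach $T$, which is the desired contradiction.

The two examples together give \eqref{goal} for all $S_0>0$ and $\alpha>0$. The proof of Theorem \ref{T2} is complete. \qed

\end{document}
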